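# Identification and Inference for Instrumental Variable Models under Selection on Exposure and Outcome via Conditional Odds Ratios

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider instrumental variable analysis when an unknown function of both exposure and outcome governs entry into the sample, and nothing is recorded about non-participants. The population follows a nonparametric, nonseparable triangular model with unmeasured confounding. We show that the conditional log odds ratio between instrument and outcome is unaffected by selection and obeys a linear conservation law whose velocity is the individual causal effect. Allowing selection to depend also on exposure and instrument jointly, we obtain a necessary and sufficient condition for identification when the local dependence of the errors is analytic and nonzero. Correlated $t$ errors satisfy the condition, while Gaussian and Archimedean copulas violate it. Without that additional dependence, every confounded analytic error law gives identification for almost every first stage. In additive models, three instrument values suffice under a spectral condition. We also construct a root-$n$ consistent, asymptotically normal estimator of weighted average effects.

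## 1 Introduction

Causal effects are often estimated from people who were not sampled at random. Participation in a biobank depends on health and behavior, and cohorts of older adults contain only survivors (Munafò et al., 2018). The exposure and the outcome under study may then both influence who is observed.

Instrumental variables (IV) remove confounding, but they do not protect against such selection. An instrument may be relevant, independent of the confounders and excluded from the outcome equation in the population, yet depend on the confounders among participants. The resulting bias is well documented (Canan et al., 2017; Gkatzionis and Burgess, 2019; Elwert and Segarra, 2020).

Three kinds of remedy are available. The first uses information on non-participants, through weighting or an additional instrument (Heckman, 1979; D'Haultfœuille, 2010; Tchetgen Tchetgen and Wirth, 2017). Gkatzionis et al. (2022) treat the causal diagram studied here in this way. The second replaces point identification by bounds (Gabriel et al., 2022). The third restricts the population model, often using the invariance of odds ratios under biased sampling (Liang and Qin, 2000; Didelez et al., 2010; Chen, 2011). Closest to our work, Zhang et al. (2016) identify additive noise models when selection depends on the outcome alone, and Qiu et al. (2026) allow selection on treatment and outcome within specified distribution classes. Both papers exclude unmeasured confounding.

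The combination of confounding and selection is less well understood. The theory of nonseparable triangular models (Chesher, 2003; Imbens and Newey, 2009; D'Haultfœuille and Février, 2015; Torgovitsky, 2015) starts from population distributions, which selection distorts. To our knowledge, it has remained open whether an instrument identifies causal effects in these models from a sample selected on exposure and outcome, with no outside information.

We answer this question through the interaction between instrument and outcome in the log density. Any factor of the density that omits one of these two variables drops out of the interaction. Matzkin (2008) and Berry and Haile (2018) use a related differentiation to remove a Jacobian in simultaneous equations. The new step is to show that a change in exposure transports the interaction along individual dose–response curves.

The paper makes three contributions.

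1. We derive a conservation law for the conditional odds ratio and use it to characterize identification of individual effects. The result includes an explicit description of the exceptional error laws and a closed-form expression for the effect.
2. Under the usual diagram for selection on exposure and outcome, we show that the exceptional laws also give identification for almost every first stage. We further treat discrete and possibly invalid instruments in additive models.
3. We give an estimator of weighted average effects that is root-$n$ consistent and requires no estimate of the selection probability.

Section 2 sets out the model, and Section 3 contains the identification results. Sections 4 and 5 present the estimator and its limiting distribution. Section 6 discusses limitations. All proofs are in the Supplementary Material.

## 2 Triangular model with selection on exposure and outcome

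Throughout, smooth means infinitely differentiable, and variable subscripts denote partial derivatives. Let the instrument $Z$ have a smooth positive density $p_Z$ on a compact interval $\mathcal Z$. Let $D$ be the exposure, $Y(d)$ the potential outcome, and $Y=Y(D)$. We write the structural equations in inverse form,
$$
v(D,Z)=V,\qquad w\{d,Y(d)\}=W\quad\text{for all }d. \tag{1}
$$
The unknown functions $v$ and $w$ are smooth, and $v(\cdot,z)$ and $w(d,\cdot)$ are increasing diffeomorphisms of $\mathbb R$. We call $v$ the first stage. Dependence between the errors $V$ and $W$ represents confounding. The linear IV model has $v=d-\pi z$ and $w=y-\beta d$.

Let $S$ indicate participation. We use observations in a window $\mathcal X=\mathcal D\times\mathcal Y\times\mathcal Z$, where $\mathcal D$ and $\mathcal Y$ are compact intervals. All three intervals have positive length but may be arbitrarily short.

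**Assumption 1 (Independence and relevance).** $(V,W)$ is independent of $Z$ and has a smooth positive density $f$ on $\mathbb R^2$. Moreover, $v_z\neq0$ on $\mathcal D\times\mathcal Z$.

**Assumption 2 (Selection).** For unknown functions $s,r,t$ with values in $[0,1]$,
$$
P(S=1\mid Z,V,W)=s(D,Y)\,r(D,Z)\,t(V,W).
$$
These functions are smooth and positive on $\mathcal D\times\mathcal Y$, $\mathcal D\times\mathcal Z$ and $\mathbb R^2$, respectively.

The usual diagram for selection on exposure and outcome has $r\equiv t\equiv1$. It covers, for example, complete-case analysis of an event time whose censoring may depend on the event time itself but is independent of $Z$ given $(D,Y)$. We consider two classes of structures:
$$
\mathcal M_1:\{\text{(1) and Assumptions 1–2 hold}\},\qquad
\mathcal M_2:\{\text{in addition, }r\text{ depends on }z\text{ only}\}.
$$

The data determine the density $q$ of $O=(D,Y,Z)$ given $S=1$ and $O\in\mathcal X$. The target is
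$$
\tau(d,y)=-w_d(d,y)/w_y(d,y),
$$
the marginal effect of exposure for a person with exposure $d$ and outcome $y$. Each dose–response curve solves $Y'(d)=\tau\{d,Y(d)\}$, so $\tau$ determines these curves within the window. In the linear model, $\tau\equiv\beta$. We call $\tau$ *identified* in a class if every structure in that class generating $q$ has the same $\tau$ on $\mathcal D\times\mathcal Y$. Conditions in the theorems concern the true structure only.

## 3 Identification

### 3.1 A conservation law for the conditional odds ratio

Put $\ell=\log(ft)$. A change of variables gives
$$
\log q=\ell\{v(d,z),w(d,y)\}+\log v_d(d,z)+A(d,y)+B(d,z), \tag{2}
$$
where $A=\log(sw_y)$ and $B=\log(rp_Z)$ up to a constant. Define
$$
K=\partial_y\partial_z\log q,\qquad H=\partial_v\partial_w\ell,\qquad \sigma(d,z)=-v_d/v_z .
$$
The observable function $K$ is the local log odds ratio between $Y$ and $Z$ given $D$. The function $H$ is the local dependence function (Holland and Wang, 1987) associated with $ft$.

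**Lemma 1.** *Under Assumptions 1–2, $K=H(v,w)v_zw_y$, and*
$$
K_d+(\tau K)_y+(\sigma K)_z=0\quad\text{on }\mathcal X. \tag{3}
$$

Equation (3) contains no selection function and is linear in $(\tau,\sigma)$. Its solutions are governed by the following notion. A *symmetry* on a rectangle is a pair of smooth functions $\alpha(v),\gamma(w)$ satisfying
$$
\partial_v(\alpha H)+\partial_w(\gamma H)=0 \tag{4}
$$
there. When $H\ne0$, these are the Killing fields of the metric $H\,dv\,dw$, which is familiar from web geometry and optimal transport (Tabachnikov, 1993; Kim and McCann, 2010). Let $R_d=v(d,\mathcal Z)\times w(d,\mathcal Y)$ be the rectangle of errors observed at exposure $d$.

**Theorem 1.** *Under Assumptions 1–2, the following hold.*

*(i) Suppose that, for a dense set of $d\in\mathcal D$, every symmetry on $R_d$ has $\gamma\equiv0$. Then $\tau$ is identified in $\mathcal M_1$.*

*(ii) Suppose that $(\alpha,\gamma)$ is a symmetry on an open rectangle containing $R_{d_0}$ and that $\gamma\{w(d_0,y_0)\}\ne0$. Then the values of $\tau(d_0,y_0)$ compatible with $q$ in $\mathcal M_1$ contain an open interval.*

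### 3.2 Exceptional error laws and a closed-form effect

For analytic $H$ without zeros, the two cases of Theorem 1 are exhaustive and can be described explicitly.

**Theorem 2.** *Let Assumptions 1–2 hold, with $H$ real analytic and nowhere zero. The following are equivalent.*

*(a) $\tau$ is identified in $\mathcal M_1$.*

*(b) The only symmetry on $\mathbb R^2$ is zero.*

*(c) There is no open rectangle on which*
$$
\ell(v,w)=\psi\{a(v)+b(w)\}+a_0(v)+b_0(w) \tag{5}
$$
*for smooth functions with $a'b'\ne0$.*

*If these statements fail, $\tau(d,y)$ is unidentified at every point outside finitely many dose–response curves.*

The criterion does not involve $s$, $r$, the structural functions or the size of the window. Gaussian copulas and smooth Archimedean copulas have the form (5).

An explicit formula comes from the curvature of the metric. Where $K\ne0$, define the observable functions
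$$
\kappa=\frac{\partial_y\partial_z\log|K|}{K},\qquad
\lambda=\frac{\kappa_y\kappa_z}{K},\qquad
J=\kappa_y\lambda_z-\kappa_z\lambda_y .
$$

**Proposition 1.** *Under Assumptions 1–2, at every point where $K\neq0$ and $J\ne0$,*
$$
\tau=\frac{\kappa_z\lambda_d-\kappa_d\lambda_z}{J}. \tag{6}
$$
*If these points are dense in $\mathcal X$, then $\tau$ is identified in $\mathcal M_1$.*

**Example 1.** Let $t\equiv1$, and let $(V,W)$ have a Student $t$ copula with any finite degrees of freedom and correlation parameter $0<|\rho|<1$. Then $KJ\ne0$ on a dense subset of every window. Hence $\tau$ is identified whatever the structural functions and the selection functions $s,r$ may be. The analyst need not know the copula.

### 3.3 Identification under the usual selection diagram

In $\mathcal M_2$, the association between exposure and instrument carries further information, which can remove the ambiguity caused by a symmetry. To state how often it does so, we perturb the first stage. Fix a smooth, compactly supported $\chi(d)$ equal to one on $\mathcal D$. For each sufficiently small polynomial $\Pi(d,z)$ of degree at most 12, the function $v+\chi\Pi$ is again an admissible first stage.

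**Theorem 3.** *Consider structures in $\mathcal M_2$.*

*(i) Suppose that $H$ vanishes identically on no open set, and let $v$ be any admissible first stage. For Lebesgue-almost every sufficiently small $\Pi$, the first stage $v+\chi\Pi$ makes $\tau$ identified in $\mathcal M_2$, simultaneously for all $w,s,r$ and $p_Z$.*

*(ii) If $H\equiv0$, then for every first stage and every $(d,y)$, all real values of $\tau(d,y)$ are compatible with $q$.*

*(iii) In the linear model with Gaussian errors and $t\equiv1$, all real values of $\beta$ are compatible with $q$.*

When $\ell$ is analytic and $t\equiv1$, parts (i) and (ii) give a dichotomy: **individual effects are identified for almost every first stage if and only if there is unmeasured confounding.** Confounding helps because it makes the instrument informative about the outcome given the exposure. Part (iii) shows that "almost every" cannot be replaced by "every".

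### 3.4 Discrete and possibly invalid instruments

A single genetic variant takes only three values. For this subsection, let $Z$ have finite support and consider the additive model
$$
(D,Y)^\top=m(Z)+U,\qquad P(S=1\mid Z,U)=s(D,Y)r(Z)t(U). \tag{7}
$$
Here $U$ is independent of $Z$ with density $f$, and $f,s,r,t$ are unknown, continuous and everywhere positive. We now observe the whole selected distribution. The *spectrum* of $\ell=\log(ft)$ is the support of its distributional Fourier transform.

**Theorem 4.** *Suppose that $\ell$ has at most polynomial growth and that its spectrum has positive Lebesgue measure. If $m$ takes at least three distinct values, then all differences $m(z)-m(z')$ are identified in model (7).*

The spectral condition holds if some derivative of $\ell$ is a nonzero element of $L^2(\mathbb R^2)$. Second derivatives of a bivariate $t$ log density have this property.

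Theorem 4 uses no exclusion restriction. Suppose that $D=\theta(Z)+\nu$ and $Y=\beta D+\sum_k\phi_k(Z_k)+\varepsilon$, so that $m=(\theta,\beta\theta+\sum_k\phi_k)^\top$. If all $\phi_k$ vanish, $\beta$ is a ratio of identified differences. Otherwise, take a $2\times2$ interaction contrast in two components of $Z$. It removes every $\phi_k$, and the contrast of $m$ equals $(1,\beta)^\top$ times the contrast of $\theta$. Thus $\beta$ is identified whenever the latter is nonzero. This last step is the interaction argument of Zhang et al. (2025), also used for censored outcomes by Bu et al. (2026). Theorem 4 makes it available under unknown selection.

## 4 Estimation procedure

We return to model (1) and observe independent draws $O_1,\dots,O_n$ from $q$. For a chosen weight $\omega$, the estimand is
$$
\beta_\omega=\int_{\mathcal X}\omega(d,y,z)\tau(d,y)\,\mathrm dd\,\mathrm dy\,\mathrm dz .
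$$
Let $F[q]$ denote the right side of (6). It is a rational function of the derivatives $\partial^jq$ with multi-index $|j|\le6$. Write $F_j[q]$ for its partial derivative in the argument $\partial^jq$, and set
$$
\varphi=\sum_{|j|\le6}(-1)^{|j|}\partial^j\{\omega F_j[q]\}. \tag{8}
$$
Take a smooth, compactly supported kernel $k$ on $\mathbb R^3$ with integral one and vanishing moments of orders 1 to 17. Let $h=n^{-1/32}$ and $k_h(x)=h^{-3}k(x/h)$.

**Algorithm 1.**

1. Compute $\hat q(x)=n^{-1}\sum_i k_h(x-O_i)$.
2. Set $\hat\beta_\omega=\int\omega F[\hat q]$.
3. Obtain $\hat\varphi$ by substituting $\hat q$ in (8), and set $\hat\Sigma=n^{-1}\sum_i\hat\varphi(O_i)^2$.

If a denominator vanishes on the support of $\omega$, the estimates may be defined arbitrarily.

## 5 Asymptotic properties

**Condition 1 (Weight function).** $\omega$ is smooth and nonnegative, with integral one. Its support is a compact subset of the interior of $\mathcal X$ on which $K\ne0$ and $J\ne0$.

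Under this condition, $\beta_\omega=\beta$ in the linear model.

**Theorem 5.** *Under Assumptions 1–2 and Condition 1,*
$$
\sqrt n(\hat\beta_\omega-\beta_\omega)=n^{-1/2}\sum_{i=1}^n\varphi(O_i)+o_p(1)\ \to\ N(0,\Sigma)
$$
*in distribution, where $\Sigma=\mathbb E\varphi(O)^2>0$. Moreover, $\hat\Sigma\to\Sigma$ in probability, and*
$$
\mathbb E\{\varphi(O)\mid D,Y\}=\mathbb E\{\varphi(O)\mid D,Z\}=0. \tag{9}
$$

Equation (9) says that the influence function is orthogonal to every perturbation of $s$ and $r$. Wald intervals based on $\hat\Sigma$ are asymptotically valid at each fixed structure satisfying the conditions. The proof uses the standard linearization of kernel functionals (Goldstein and Messer, 1992; Newey, 1994).

## 6 Discussion

A sample selected on exposure and outcome can determine individual causal effects with no information on non-participants. The conclusion relies on scalar errors entering monotonically, as in (1), and does not extend to an unrestricted causal diagram. The population law of $W$ remains unidentified, because $f$ can be exchanged for $t$. Population average effects therefore need further assumptions when effects are heterogeneous.

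Some questions remain. Theorem 3 does not list all exceptional first stages, and Theorem 4 covers only additive models. Identification should also be expected to be weak near the linear Gaussian model. Finally, Algorithm 1 establishes that the parametric rate is attainable, but it uses high derivatives and we have not studied it in finite samples. Estimators based on integrating (3) against test functions may be more practical.

# Supplementary material

Tildes mark a competing structure. We use the vector field $X=\partial_d+\tau\partial_y+\sigma\partial_z$, which satisfies $Xv=Xw=0$.

## S1 Proof of Lemma 1

Applying $\partial_y\partial_z$ to (2) gives $K=Hv_zw_y$. Hence $\tau K=-Hv_zw_d$ and $\sigma K=-Hv_dw_y$. Differentiation yields
$$
\begin{aligned}
K_d&=(H_vv_d+H_ww_d)v_zw_y+Hv_{dz}w_y+Hv_zw_{dy},\\
(\tau K)_y&=-H_ww_dv_zw_y-Hv_zw_{dy},\\
(\sigma K)_z&=-H_vv_dv_zw_y-Hv_{dz}w_y.
\end{aligned}
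$$
The three lines sum to zero. ∎

## S2 Proof of Theorem 1

(i) Suppose that two structures generate $q$. Subtracting their equations (3) gives
$$
\{(\tilde\tau-\tau)K\}_y+\{(\tilde\sigma-\sigma)K\}_z=0 .
$$
For fixed $d$, the map $(z,y)\mapsto(v,w)$ is a diffeomorphism onto $R_d$. Define
$$
\alpha\{d,v(d,z)\}=(\tilde\sigma-\sigma)v_z,\qquad
\gamma\{d,w(d,y)\}=(\tilde\tau-\tau)w_y. \tag{S1}
$$
The preceding equation becomes $v_zw_y\{\partial_v(\alpha H)+\partial_w(\gamma H)\}=0$. Thus $\{\alpha(d,\cdot),\gamma(d,\cdot)\}$ is a symmetry on $R_d$. By hypothesis, $\tilde\tau=\tau$ for a dense set of $d$, and continuity gives equality everywhere.

(ii) Within the given open rectangle, choose compact rectangles $R'$ and $R''$ such that $R_{d_0}\subset\operatorname{int}R'$ and $R'\subset\operatorname{int}R''$. Modify $\alpha,\gamma$ outside the sides of $R''$ so that they are smooth and compactly supported on $\mathbb R$. Let $\Phi_u,\Psi_u$ be their flows, which are increasing diffeomorphisms of $\mathbb R$.

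For small $|u|$, the product flow maps $R'$ into $R''$. By (4), the left side of the following identity has zero derivative in $u$, so
$$
H\{\Phi_u(v),\Psi_u(w)\}\Phi_u'(v)\Psi_u'(w)=H(v,w)\quad\text{on }R'. \tag{S2}
$$

Choose a smooth, compactly supported $\delta_0$ with $\delta_0(d_0)=0$ and $\delta_0'(d_0)=1$, such that $R_d\subset R'$ for all $d\in\mathcal D$ in its support. Put $\delta=c\delta_0$ and
$$
\tilde v=\Phi_{\delta(d)}(v),\qquad \tilde w=\Psi_{\delta(d)}(w).
$$
Since $\alpha\circ\Phi_u=\Phi_u'\alpha$, we have $\tilde v_d=\Phi_\delta'(v)\{v_d+\delta'\alpha(v)\}$. This is positive for small $|c|$. Also $\tilde v_z=\Phi'_\delta(v)v_z\ne0$ on $\mathcal D\times\mathcal Z$, and $\tilde v=v$ for large $|d|$. The new structural functions are therefore admissible, and
$$
\tilde\tau(d_0,y_0)=\tau(d_0,y_0)-c\,\gamma\{w(d_0,y_0)\}/w_y(d_0,y_0).
$$

Keep $f,p_Z,s,r,t$ for the moment, and let $q^\dagger$ be the resulting density. By (S2) and Lemma 1, $\partial_y\partial_z\log(q/q^\dagger)=0$ on $\mathcal X$. Hence $q/q^\dagger=s^\dagger(d,y)r^\dagger(d,z)$ for smooth positive functions. Replace $s$ and $r$ on the window by constant multiples of $ss^\dagger$ and $rr^\dagger$, scaled to be at most one. The resulting structure lies in $\mathcal M_1$ and generates $q$. Varying $c$ near zero proves the claim. ∎

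## S3 Proof of Theorem 2

**Lemma S1.** *If $H$ is nowhere zero on an open rectangle, the symmetries there form a vector space of dimension at most three. If $H$ is analytic and nowhere zero on $\mathbb R^2$, each extends to an analytic symmetry on $\mathbb R^2$.*

*Proof.* With $L=\log|H|$, equation (4) reads
$$
\alpha'(v)+\gamma'(w)+\alpha(v)L_v+\gamma(w)L_w=0. \tag{S3}
$$
Fix $(v_0,w_0)$ in the rectangle. Setting $w=w_0$ gives a first-order linear differential equation for $\alpha$, and setting $v=v_0$ gives one for $\gamma$. The solutions are determined linearly by $\alpha(v_0),\alpha'(v_0),\gamma(w_0),\gamma'(w_0)$. Equation (S3) at $(v_0,w_0)$ imposes one nontrivial linear relation on these four numbers.

In the analytic case, both differential equations have analytic coefficients on $\mathbb R$, so their solutions extend analytically to $\mathbb R$. The identity theorem then gives (S3) on $\mathbb R^2$. ∎

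By Lemma S1 and Theorem 1(i), (b) implies (a). If (5) holds on a rectangle, then $H=a'b'\psi''(a+b)$ there, and $(1/a',-1/b')$ is a nonzero symmetry. By Lemma S1, (b) therefore implies (c).

Now suppose that (b) fails. We first find a symmetry with neither component identically zero. If a nonzero symmetry has $\alpha\equiv0$, then $\gamma(w)H(v,w)=g(v)$ for some $g$. Both $g$ and $\gamma$ are then nowhere zero, and $(1/g,\gamma)$ is a symmetry. The case $\gamma\equiv0$ is analogous.

The analytic function $\gamma$ has finitely many zeros in the compact set $w(\mathcal D\times\mathcal Y)$. Theorem 1(ii) shows that (a) fails and proves the last assertion of the theorem.

Finally, take an open rectangle on which $\alpha\gamma\ne0$, and let $a'=1/\alpha$ and $b'=-1/\gamma$. By (4),
$$
(\alpha\partial_v+\gamma\partial_w)(\alpha\gamma H)=0 .
$$
In the coordinates $(a,b)$, this says that $H/(a'b')$ is annihilated by $\partial_a-\partial_b$. It is therefore a smooth function of $a+b$, which we call $\psi''$. Integrating in $v$ and $w$ gives (5), so (c) fails. ∎

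## S4 Proofs of Proposition 1 and Example 1

Since $\log|v_z|$ is free of $y$ and $\log w_y$ is free of $z$, Lemma 1 gives
$$
\kappa=\frac{(\log|H|)_{vw}}{H},\qquad \lambda=\frac{\kappa_v\kappa_w}{H}.
$$
Both are functions of $(v,w)$ alone. Consequently $X\kappa=X\lambda=0$, and Cramer's rule yields (6). This formula applies to every structure generating $q$, so continuity proves the last assertion of the proposition.

For Example 1, absorb the marginal transformations and a scale factor into $v$ and $w$. Then $\ell=-c\log P$ up to a constant, with $c>0$. Here we put
$$
P=1+v^2+w^2-2\rho vw,\qquad N=\rho(1-v^2-w^2)+2vw .
$$
Direct differentiation gives $(\log P)_{vw}=-2N/P^2$ and $(\log|N|)_{vw}=2\rho P/N^2$. It follows that
$$
H=2cN/P^2,\qquad \kappa=(2+\rho P^3/N^3)/c .
$$

Let $g=(1+\rho^2)vw-\rho(v^2+w^2)$. Near the origin, $N/P=\rho+2g$ up to terms of order four. The leading nonconstant terms of $\kappa$ and $\lambda$ are thus nonzero multiples of $g$ and of
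$$
g_vg_w=2(1+\rho^2)g-(1-\rho^2)^2vw .
$$
The Jacobian of $(g,vw)$ is $-2\rho(v^2-w^2)$, which is not identically zero. Hence the Jacobian of $(\kappa,\lambda)$ in $(v,w)$ is a nonzero rational function. Up to sign, $J$ is this Jacobian times $v_zw_y$. Thus $KJ\ne0$ outside the preimage of an algebraic curve, and this preimage is nowhere dense because $(v,w)$ is a submersion. ∎

## S5 Proof of Theorem 3

(i) We show that failure of identification forces a differential equation on the first stage, and that almost no perturbation satisfies such an equation. In Steps 1 and 2, $v$ denotes any admissible first stage.

*Step 1: the differential equation.* Write $Q=\log q$. In $\mathcal M_2$, the function $B$ in (2) depends only on $z$. Differentiating $v_d+\sigma v_z=0$ in $d$ gives $X\log v_d=\sigma_d/\sigma$. Applying $X$ to (2) now shows that
$$
Q_d+\tau Q_y+\sigma Q_z-\partial_d\log|\sigma|-\sigma B' \tag{S4}
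$$
is free of $z$. The same holds for a competing structure in $\mathcal M_2$.

Define $\alpha,\gamma$ by (S1), and let $C=\tilde B'-B'$. We have
$$
Q_y=\ell_ww_y+A_y,\qquad Q_z=\ell_vv_z+v_{dz}/v_d+B',\qquad \tilde\sigma=(\alpha-v_d)/v_z\ne0 .
$$
Subtracting the two versions of (S4), we find that
$$
\alpha\ell_v+\gamma\ell_w+\frac{\alpha v_{dz}}{v_dv_z}
-\partial_d\log\Big|1-\frac{\alpha}{v_d}\Big|
+C(z)\frac{v_d-\alpha}{v_z} \tag{S5}
$$
is free of $z$. Here $\partial_d$ acts on the whole composite function, with $z$ fixed.

Suppose that $\tilde\tau\not\equiv\tau$. Since $\{H\ne0\}$ is dense and $(v,w)$ is a submersion, some interior point $(d_0,y_0,z_0)$ has both $\tilde\tau\ne\tau$ and $H\ne0$. Choose an open rectangle $R$ with rational corners that contains the corresponding $(v,w)$, has closure inside $\operatorname{int}R_{d_0}$, and on which $H$ has no zero.

Fix once and for all three symmetries $(\alpha^i,\gamma^i)$ spanning the symmetries on each such $R$, as Lemma S1 permits. For $d$ near $d_0$,
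$$
\{\alpha(d,\cdot),\gamma(d,\cdot)\}=\sum_{i=1}^3c_i(d)(\alpha^i,\gamma^i)\quad\text{on }R .
$$
The $c_i$ can be taken smooth, since coordinates in a basis are linear combinations of finitely many point evaluations.

By (4), $\partial_v\partial_w(\alpha\ell_v+\gamma\ell_w)=0$ on $R$. Thus $\alpha\ell_v+\gamma\ell_w$ differs by a function of $(d,w)$ from
$$
\mu(d,v)=\alpha(d,v)\ell_v(v,w_R)+\gamma(d,w_R)\ell_w(v,w_R),
$$
where $w_R$ is the midpoint of the second side of $R$. Setting $y=y_0$ in (S5) gives, near $(d_0,z_0)$,
$$
\mu(d,v)+\frac{\alpha v_{dz}}{v_dv_z}
-\partial_d\log\Big|1-\frac{\alpha}{v_d}\Big|
+C(z)\frac{v_d-\alpha}{v_z}=M(d) \tag{S6}
$$
for a smooth function $M$.

*Step 2: counting derivatives.* The 12-jet of $v$ at a point consists of its 91 derivatives of order at most 12. There are two cases.

Suppose first that $\alpha\neq0$ at some point of a neighborhood on which (S6) holds. Near that point we can solve for
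$$
v_{dz}=G(v,v_d,v_z,v_{dd},c,c',C,M),
$$
where $c=(c_1,c_2,c_3)$ and the smooth function $G$ depends only on $\ell$ and $R$. Apply $\partial_d^{i-1}\partial_z^{j-1}$, with $i,j\ge1$ and $i+j\le12$. The only derivative of $v$ of total order $i+j$ that appears on the right is $\partial_d^{i+1}\partial_z^{j-1}v$.

By induction on $i+j$, and on $j$ within each order, the jet is a smooth function of the following numbers:

- the value of $v$ and its pure derivatives in $d$ and in $z$ through order 12 (25 numbers);
- the derivatives of $c$ of orders 0 to 11 (36 numbers);
- the derivatives of $C$ and $M$ of orders 0 to 10 (22 numbers).

Including the location $(d,z)$ gives 85 parameters.

Suppose instead that $\alpha$ vanishes throughout the neighborhood. Then $\gamma H$ is free of $w$ for the corresponding values of $v$. Since $\tilde\tau\ne\tau$ at $(d_0,y_0)$, it follows that $\gamma(d_0,w_R)\ne0$. Hence $\mu_v(d_0,v)=\gamma(d_0,w_R)H(v,w_R)\ne0$.

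Equation (S6) reduces to $\mu+Cv_d/v_z=M$. Because $\mu\{d_0,v(d_0,z)\}$ is not constant in $z$, we have $C(z_1)\ne0$ at some nearby $z_1$. Near $(d_0,z_1)$, therefore,
$$
v_z=Cv_d/(M-\mu).
$$
The same induction determines the jet from $\partial_d^iv$ for $0\le i\le12$ and the derivatives of $c,C,M$ of orders 0 to 11. Including the location gives $13+36+24+2=75$ parameters.

*Step 3: the exceptional perturbations.* Apply Step 2 to $v+\chi\Pi$. A polynomial of degree at most 12 is determined smoothly by a location and its 12-jet there. For each $R$, the exceptional $\Pi$ thus lie in smooth images of open subsets of $\mathbb R^{85}$ and $\mathbb R^{75}$ in $\mathbb R^{91}$. These images have Lebesgue measure zero. There are countably many $R$, and none of the maps involves $w,s,r$ or $p_Z$. This proves (i).

(ii) If $H\equiv0$, then $\ell=\ell_1(v)+\ell_2(w)$. Replacing $w$ by $w+cd$ changes (2) by a function of $(d,y)$, which can be absorbed into $s$ as in Section S2. The effect becomes $\tau-c/w_y$, and $c$ is arbitrary.

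(iii) Take $v=d-\pi z$ and $w=y-\beta d$. Up to a constant and linear terms, $\ell=-(av^2+2bvw+cw^2)/2$. Apart from functions of $(d,y)$ alone or $z$ alone, $\log q$ equals
$$
\pi z\{(a-b\beta)d+by\}.
$$
For any $\tilde\beta$, this expression is unchanged when $(a,\beta)$ is replaced by $\{a+b(\tilde\beta-\beta),\tilde\beta\}$. Let $\tilde f$ be proportional to the exponential of the new quadratic on the compact set of errors reached from $\mathcal X$, and extend it to a smooth positive density. The remaining differences can be absorbed into $s$ and $r(z)$. ∎

## S6 Proof of Theorem 4

Fix $z_0$, and shift the errors so that $m(z_0)=\tilde m(z_0)=0$. Write $\Delta_ag(x)=g(x-a)-g(x)$. The observed conditional densities of $(D,Y)$ satisfy
$$
\log\frac{q(\cdot\mid z)}{q(\cdot\mid z_0)}
=\Delta_{m(z)}\ell+\text{const}
=\Delta_{\tilde m(z)}\tilde\ell+\text{const}. \tag{S7}
$$
For two values $z,z'$, abbreviate the four shifts as $m,m',\tilde m,\tilde m'$. Apply $\Delta_{\tilde m'}$ to (S7) at $z$, and $\Delta_{\tilde m}$ to (S7) at $z'$. The terms in $\tilde\ell$ coincide, so
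$$
(\Delta_{\tilde m'}\Delta_m-\Delta_{\tilde m}\Delta_{m'})\ell=0 .
$$

Let $e_a(\xi)=\exp(-\mathrm i\,a^\top\xi)$. Taking Fourier transforms shows that
$$
(e_{\tilde m'}-1)(e_m-1)=(e_{\tilde m}-1)(e_{m'}-1) \tag{S8}
$$
on the spectrum of $\ell$. A nonzero analytic function vanishes only on a null set, so (S8) holds on $\mathbb R^2$.

If $m=0$, choose $z'$ with $m'\ne0$. Then (S8) forces $\tilde m=0$.

If $m\ne0$, then $\tilde m\ne0$. Otherwise (S7) would give $\Delta_m^2\ell=0$, confining the spectrum to countably many lines. Choose $z'$ with $m'\notin\{0,m\}$, so that all four shifts are nonzero. Expanding (S8) gives
$$
e_{m+\tilde m'}-e_m-e_{\tilde m'}=e_{\tilde m+m'}-e_{\tilde m}-e_{m'} .
$$
Distinct exponentials are linearly independent, and on neither side can the positive term cancel a negative term. Hence $\{m,\tilde m'\}=\{\tilde m,m'\}$ as multisets. Since $m\ne m'$, we conclude that $m=\tilde m$. ∎

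## S7 Proof of Theorem 5

Let $\|\cdot\|_\infty$ be the supremum over the support of $\omega$. For each fixed $j$,
$$
\|\partial^j\hat q-\partial^jq\|_\infty
=O_p\Big\{h^{18}+\Big(\frac{\log n}{nh^{3+2|j|}}\Big)^{1/2}\Big\}. \tag{S9}
$$
The first term is the bias, obtained by Taylor expansion. For the second, the summands are bounded by a multiple of $h^{-3-|j|}$ and have variance $O(h^{-3-2|j|})$. Their Lipschitz constants are polynomial in $n$, so Bernstein's inequality on a grid of polynomial size gives the bound.

With $h=n^{-1/32}$, (S9) is $o_p(n^{-1/4})$ for $|j|\le6$ and $o_p(1)$ for $|j|\le12$. By Condition 1, $F$ is smooth near the compact set of relevant derivatives of $q$. Proposition 1, Taylor expansion and integration by parts yield
$$
\hat\beta_\omega-\beta_\omega
=\sum_{|j|\le6}\int\omega F_j[q]\,\partial^j(\hat q-q)+o_p(n^{-1/2})
=\int\varphi(\hat q-q)+o_p(n^{-1/2}).
$$
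Since $\varphi$ is smooth and compactly supported,
$$
\int\varphi\hat q=n^{-1}\sum_i\varphi(O_i)+O(h^{18}),\qquad h^{18}=o(n^{-1/2}).
$$

For any smooth $g$ depending only on $(d,y)$ or only on $(d,z)$, multiplying $q$ by $\exp(ug)$ leaves $K$, and hence $F[q]$, unchanged. Differentiating $\int\omega F[q\exp(ug)]$ at $u=0$ gives $\int\varphi qg=0$. This proves (9), and in particular $\mathbb E\varphi(O)=0$. The stated expansion and the central limit theorem follow.

To show that $\Sigma>0$, replace $w$ by $w+ud$ and call the resulting density $q_u$. For small $|u|$, Proposition 1 gives
$$
\int\omega F[q_u]=\beta_\omega-u\int\omega/w_y .
$$
Therefore $\int\varphi\,\partial_uq_u|_{u=0}=-\int\omega/w_y<0$, so $\varphi\not\equiv0$.

Finally, (S9) for $|j|\le12$ implies $\|\hat\varphi-\varphi\|_\infty=o_p(1)$. The law of large numbers then gives $\hat\Sigma\to\Sigma$ in probability. ∎
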